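\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks[1]

\begin{document}
\title[Profile decompositions in the full range]{Profile decompositions of fractional Schr\"odinger equations in the full range\\ and the endpoint radial Strichartz estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a linear profile decomposition for the fractional Schr\"odinger equation in $\R^{1+d}$, $d\ge2$, for every L\'evy index $\al\ge 2d/(2d-1)$. It applies to arbitrary $L^2$ data when the remainder is measured in spherically averaged norms. At the endpoint index a new family of profiles appears, and nonradial data cost an arbitrarily small angular derivative. Examples show that both effects are real and that the range is optimal. The same argument gives the radial $L^2_tL_x^{(4d-2)/(2d-3)}$ Strichartz estimate conjectured by Guo and Wang.
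\end{abstract}

\maketitle

\section{Introduction}

The fractional Schr\"odinger equation $iu_t+(-\Delta)^{\al/2}u=0$ comes from Laskin's fractional quantum mechanics \cite{la}. We write $U(t)=e^{it(-\Delta)^{\al/2}}$ for its propagator on $\R^d$, $d\ge2$. When $\al<2$, the scale invariant $L^2$--$L^q_tL^r_x$ estimates fail for general data. They can be recovered by assuming radial symmetry or by averaging over spheres. Write $x=\rho\sigma$ with $\sigma\in S^{d-1}$, and set
\[
X=L^q_tL^r_\rho L^2_\sigma,\qquad \delta=\delta(r)=\frac12-\frac1r,\qquad
\beta=d\delta-\frac\al q,\qquad W(t)=|\nabla|^{-\beta}U(t).
\]
The measure in $\rho$ is $\rho^{d-1}d\rho$, so $X$ is $L^q_tL^r_x$ on radial functions. We also put $D_\sigma=(1-\Delta_\sigma)^{1/2}$. The natural range of exponents is
\begin{equation}\label{range}
\frac1q\le\Big(d-\frac12\Big)\delta .
\end{equation}
We call $(q,r)$ \emph{critical} if equality holds and \emph{subcritical} if the inequality is strict. The mass critical problem corresponds to $\frac\al q+\frac dr=\frac d2$, that is, to $W=U$. In that case \eqref{range} reads
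\[
\al\ge\al_*:=\frac{2d}{2d-1},
\]
and the pair is critical exactly when $\al=\al_*$.

\subsubsection*{\textbf{Linear profile decomposition}}
For $\al=2$, profile decompositions in $L^2$ are due to Merle and Vega \cite{meve}, Carles and Keraani \cite{ck}, and B\'egout and Vargas \cite{beva}. Cho, Hwang, Kwon and Lee \cite[Theorem 1.1]{chkl1} obtained one for radial data and $\al_*<\al<2$. They later removed the radial assumption for $d\ge3$ and $d/(d-1)<\al<2$, using the norm $X$ \cite{chkl2}. In both papers the only parameters are scaling and time translation.

At $\al=\al_*$ a third parameter is needed, which translates the energy $\tau=|\xi|^\al$. Let $\cH=L^2(\R\times S^{d-1})$ and define an isometry $T:L^2(\R^d)\to\cH$ by
\[
Tf(\tau,\sigma)=((2\pi)^d\al)^{-1/2}\,\tau^{\frac{d-\al}{2\al}}\,\widehat f(\tau^{1/\al}\sigma)\,1_{\tau>0}.
\]
Its range consists of the functions vanishing for $\tau<0$. For $\phi\in\cH$ and $\lambda\ge0$ put
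\[
\phi_{[\lambda]}=T^*[\phi(\cdot-\lambda,\cdot)].
\]
Thus $\phi_{[0]}$ is an arbitrary function in $L^2(\R^d)$. For large $\lambda$, the Fourier transform of $\phi_{[\lambda]}$ concentrates on the thin shell $|\xi|^\al=\lambda+O(1)$. Our main result is the following.

\begin{thm}\label{main}
Let $d\ge2$, $\al>1$, and let $2<q,r<\infty$ satisfy \eqref{range}. Let $\|u_n\|_{L^2(\R^d)}\le1$. Along a subsequence there are $\phi^j\in\cH$ and parameters $h_n^j>0$, $t_n^j\in\R$, $\lambda_n^j\ge0$ such that, for every $l$,
\[
u_n=\sum_{j=1}^l U(t_n^j)\big[(h_n^j)^{-d/2}\phi^j_{[\lambda_n^j]}(\cdot/h_n^j)\big]+\omega_n^l ,
\]
with the following properties.
\begin{enumerate}
\item For each $j$, either $\lambda^j_n=0$ for all $n$ and $\phi^j$ vanishes for $\tau<0$, or $\lambda_n^j\to\infty$. In the subcritical case only the first alternative occurs.
\item For every $\ep>0$, and also for $\ep=0$ in the subcritical case,
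\[
\lim_{l\to\infty}\limsup_{n\to\infty}\|D_\sigma^{-\ep}W(\cdot)\omega_n^l\|_X=0 .
\]
\item If $j\ne j'$ and $\phi^j,\phi^{j'}\ne0$, then
\[
\frac{h_n^j}{h_n^{j'}}+\frac{h_n^{j'}}{h_n^j}+\frac{|t_n^{j'}-t_n^j|}{(h_n^j)^\al}
+\Big|\lambda_n^{j'}-\Big(\frac{h_n^{j'}}{h_n^j}\Big)^\al\lambda_n^j\Big|\to\infty .
\]
\item For each $l$, $\ \|u_n\|_2^2-\sum_{j\le l}\|\phi^j\|_{\cH}^2-\|\omega_n^l\|_2^2\to0$.
\end{enumerate}
If the $u_n$ are radial, then the profiles and remainders are radial, $W\omega^l_n$ is small in $L^q_tL^r_x$ in the sense of $(2)$, and $0<\al<1$ is also allowed.
\end{thm}

For $\beta=0$ and $\al>\al_*$ this is the decomposition of \cite{chkl1}, now without radial symmetry and in all dimensions $d\ge2$. Since $D_\sigma$ commutes with all the operations involved, the theorem can be applied to $D_\sigma^\gamma u_n$. If these functions are bounded in $L^2$ for some $\gamma>(d-1)\delta$, Sobolev embedding on the sphere makes the remainder small in $L^q_tL^r_x$. In the range of \cite{chkl2}, the angular gain for the remainder obtained there follows by interpolating (2) with the angular smoothing estimate recalled in \cite[Section 2]{chkl2}. Frequency parameters that are not exact symmetries also occur in one dimensional problems; see \cite{sh2,diyan}.

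The next statement shows that Theorem \ref{main} is sharp.

\begin{prop}\label{sharp}
Let $d\ge2$, $\al>1$, $2\le q<\infty$ and $2<r<\infty$. The conclusion of Theorem \ref{main} is false in each of the following situations:
\begin{enumerate}
\item[(a)] \eqref{range} fails;
\item[(b)] $q=2$;
\item[(c)] $(q,r)$ is critical and one requires $\lambda_n^j=0$ for all $j,n$;
\item[(d)] $(q,r)$ is critical and one requires $(2)$ with $\ep=0$.
\end{enumerate}
In {\rm(a)--(c)} the counterexamples are radial.
\end{prop}

In particular, the theorem of \cite{chkl1} does not extend to $\al=\al_*$ in its original form.

\subsubsection*{\textbf{Endpoint Strichartz estimate}}
After the work of Shao \cite{sh1}, Guo and Wang \cite{guwa}, Cho and Lee \cite{cholee} and Ke \cite{ke}, the radial Strichartz estimate is known throughout \eqref{range}, $q\ge2$, except at
\begin{equation}\label{endpt}
(q,r)=\Big(2,\frac{4d-2}{2d-3}\Big).
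\end{equation}
Guo and Wang conjectured that the frequency localized estimate holds there as well. The question is recorded as open in \cite{guo,glny}, and the point is still excluded in the recent account \cite{jxz}. We prove the conjecture, without frequency localization.

\begin{thm}\label{end}
Let $d\ge2$, $0<\al\ne1$, and let $2\le q<\infty$, $2<r<\infty$ satisfy \eqref{range}; the pair \eqref{endpt} is included. Then
\[
\|W(\cdot)f\|_{L^q_tL^r_x}\lesssim\|f\|_2\qquad\text{for radial } f.
\]
If $\al>1$, then $\|D_\sigma^{-\ep}W(\cdot)f\|_X\le C_\ep\|f\|_2$ for all $f\in L^2$ and $\ep>0$.
\end{thm}

We do not decide whether $\ep=0$ is possible in the last inequality in the cases left open in \cite{guo}, and we do not discuss nonlinear applications.

For critical pairs every dyadic shell in $x$ can contribute equally, and the difficulty is to sum the shells. We bound the contribution of $|x|\sim K^2$ by $\ell^s$ norms, $s>2$, of wave packet coefficients at scale $K$, taken over time intervals of length $K^2$. Because $s>2$, these quantities satisfy a Carleson type packing condition and are square summable over all scales.

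Several ingredients are borrowed. The reduction to one dimension follows \cite{sh1,guwa}. The $L^4$ argument is that of Fefferman and C\'ordoba \cite{fe,co}, and related estimates in modulation spaces appear in \cite{sch,in}. The use of the Hausdorff--Young inequality comes from the refinements in \cite{mvv,beva}, and the extraction of profiles follows \cite{bage}. For nonradial data we also use a theorem of Guo \cite{guo}, stated in \eqref{guo} below.

Section 2 contains the refined Strichartz estimate and the proof of Theorem \ref{end}. Theorem \ref{main} is proved in Section 3 and Proposition \ref{sharp} in Section 4. The appendix collects the facts we need on Bessel functions.

\section{Refined Strichartz estimates}

In this section $0<\al\neq1$. Implicit constants may depend on $d$, $\al$ and the exponents. Dependence on the degree $k$ of a spherical harmonic is always displayed.

\subsection{Wave packets}
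Let $\kappa(\tau)=\tau^{1/\al}$, so that $|\kappa'|\sim|\kappa''|\sim1$ on $[\frac14,4]$. For $g$ supported in this interval define
\[
Eg(t,y)=\int e^{i(t\tau+y\kappa(\tau))}g(\tau)\,d\tau,\qquad (t,y)\in\R^2 .
\]
The change of variable $\xi=\kappa(\tau)$ turns $Eg$ into a frequency localized solution in one dimension, with dispersive decay $|t|^{-1/2}$. Plancherel's theorem and the usual Strichartz estimate \cite{kt} give
\begin{equation}\label{str1}
\|Eg\|_{L^\infty_tL^2_y}+\|Eg\|_{L^4_tL^\infty_y}\lesssim\|g\|_2 .
\end{equation}

Fix $0\le\varphi\in C_c^\infty(-1,1)$ with $\sum_{m\in\Z}\varphi(\cdot-m)^2=1$. For $K\in\{8,16,32,\dots\}$ and integers $j\in\Z$, $K/2\le m\le2K$, put
\[
\psi_{jm}(\tau)=(K/2\pi)^{1/2}e^{-ijK\tau}\varphi(K\tau-m).
\]
If $g$ is supported in $[\frac12,2]$, expanding $\varphi(K\tau-m)g$ in a Fourier series gives
\[
g=\sum_{j,m}a_{jm}\psi_{jm},\qquad a_{jm}=\langle g,\psi_{jm}\rangle,\qquad \sum_{j,m}|a_{jm}|^2=\|g\|_2^2 .
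\]
For arbitrary $g$ the last identity holds with $\le$. By duality, $\|\sum a_{jm}\psi_{jm}\|_2\le\|a\|_{\ell^2}$ for arbitrary coefficients.

Substitute $\tau=(m+u)/K$ in $E\psi_{jm}$. Up to a constant, the phase is $ux_{jm}$ plus a function of $u$ whose derivatives are $O(|y|/K^2)$, where
\[
x_{jm}=K^{-1}\big(t+y\kappa'(m/K)\big)-j .
\]
Integration by parts therefore gives, for every $M\geq0$,
\begin{equation}\label{packet}
|E\psi_{jm}(t,y)|\le C_M K^{-1/2}\jb{y/K^2}^M\jb{x_{jm}}^{-M}.
\end{equation}

\begin{lem}\label{local}
Let $2\le q<\infty$, $2<r<\infty$ and $1/q>\delta/2$. There is $s>2$ such that, for all $K$, all coefficients $a$, and all intervals $I$ of length $K^2$,
\begin{equation}\label{loc}
\Big\|\sum a_{jm}E\psi_{jm}\Big\|_{L^q_t(I)L^r_y([-K^2,K^2])}\lesssim K^{2/q-\delta}\|a\|_{\ell^s}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $a$ is finitely supported. We first prove \eqref{loc} for $q=r=4$ with $s=12/5$. Take a Schwartz function $\Psi$ with $|\Psi|\ge1$ on $[-1,1]$ and $\widehat\Psi$ supported in $[-1,1]$. Set $v_m=\Psi(y/K^2)\sum_ja_{jm}E\psi_{jm}$. Its Fourier transform is supported in
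\[
\Theta_m=\{(\tau,\xi):|\tau-m/K|\le K^{-1},\ |\xi-\kappa(\tau)|\le K^{-2}\}.
\]
The sets $\Theta_m+\Theta_{m'}$ have bounded overlap. Indeed, suppose a point is represented in two ways, with $\tau$-coordinates $\bar\tau\pm u$ and $\bar\tau\pm u'$, where $u,u'\ge0$. Then
\[
|u-u'|^2\le|u^2-u'^2|\lesssim|\kappa(\bar\tau+u)+\kappa(\bar\tau-u)-\kappa(\bar\tau+u')-\kappa(\bar\tau-u')|\lesssim K^{-2}.
\]
Hence $\|\sum v_m\|_4^4\lesssim\sum_{m,m'}\|v_mv_{m'}\|_2^2$. By \eqref{packet} and the Cauchy--Schwarz inequality,
\[
|v_m|^2\lesssim K^{-1}\jb{y/K^2}^{-2}\sum_j|a_{jm}|^2\jb{x_{jm}}^{-2}.
\]
Let $D=K(\kappa'(m/K)-\kappa'(m'/K))$, so that $|D|\sim|m-m'|$. Integrating in $t$ and writing $y=K^2u$, we get
\[
\|v_mv_{m'}\|_2^2\lesssim K\sum_{j,j'}|a_{jm}|^2|a_{j'm'}|^2\int\jb u^{-4}\jb{uD-(j-j')}^{-2}du .
\]
The integral is $O(\jb D^{-1})$. If $|j-j'|>2+2|D|$, splitting it at $|uD|=|j-j'|/2$ shows that it is $O(|j-j'|^{-1})$. The kernel $(1+|j|+|m|)^{-1}$ belongs to $\ell^3(\Z^2)$, so Young's inequality yields
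\[
\Big\|\sum v_m\Big\|_4^4\lesssim K\sum_{j,m,j',m'}\frac{|a_{jm}|^2|a_{j'm'}|^2}{1+|j-j'|+|m-m'|}\lesssim K\|a\|_{\ell^{12/5}}^4 .
\]

Thus \eqref{loc} holds at $(1/q,\delta)=(\frac14,\frac14)$ with $s=12/5$. By \eqref{str1} it holds at $(0,0)$ and $(\frac14,\frac12)$ with $s=2$. Riesz--Thorin interpolation for mixed norms gives \eqref{loc}, with some $s>2$, at each interior point of the triangle with these vertices. Given $(q,r)$, choose $q_1$ with $\delta/2<1/q_1<\min(\delta,\frac14,\frac1q)$. Then $(1/q_1,\delta)$ is such a point, and H\"older's inequality on $I$ finishes the proof.
\end{proof}

Note that $s$ may be replaced by any smaller number greater than $2$. For $g$ supported in $[\frac12,2]$ and a dyadic interval $I$ of length $K^2$, define
\[
c_{K,I}(g)=\Big(\sum_{j:\,jK\in I}\ \sum_m|\langle g,\psi_{jm}\rangle|^s\Big)^{1/s}.
\]
Under the hypotheses of Lemma \ref{local} we claim that
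\begin{equation}\label{strip}
\|Eg\|_{L^q_t(\R)L^r_y([-K^2,K^2])}\lesssim K^{2/q-\delta}\Big(\sum_{|I|=K^2}c_{K,I}(g)^q\Big)^{1/q}.
\end{equation}
Let $I,I'$ be two such intervals at distance $nK^2$, and consider on $I\times[-K^2,K^2]$ the sum of the $O(K^2)$ packets with $jK\in I'$. For bounded $n$ we apply Lemma \ref{local}. For large $n$ we have $|x_{jm}|\gtrsim nK$, so by \eqref{packet} the sum is pointwise $O(n^{-4}K^{-5/2}c_{K,I'})$. In both cases its norm is $O(\jb n^{-4}K^{2/q-\delta}c_{K,I'})$. Now \eqref{strip} follows from Young's inequality.

The next lemma allows us to sum over all scales.

\begin{lem}\label{carleson}
For every $s>2$ and every $g$ supported in $[\frac12,2]$,
\[
\sum_K\sum_{|I|=K^2}c_{K,I}(g)^2\lesssim\|g\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $\check g(t)=\int e^{it\tau}g(\tau)d\tau$ and $B=(\mathcal M|\check g|^{s'})^{1/s'}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $s'<2$, we have $\|B\|_2\lesssim\|g\|_2$. Write $\varphi(u)=\int e^{iux}\Phi(x)dx$ with $\Phi$ Schwartz. Then
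\[
\langle g,\psi_{jm}\rangle=(K/2\pi)^{1/2}\int e^{-imx}\,\Phi(x)\,\check g(K(j+x))\,dx .
\]
Apply the Hausdorff--Young inequality for Fourier series on each interval $[n,n+1]$. With $J=[jK,(j+1)K)$, this gives
\[
\Big(\sum_m|\langle g,\psi_{jm}\rangle|^s\Big)^{1/s}
\lesssim K^{1/2}\sum_{n\in\Z}\jb n^{-3}\Big(\int_n^{n+1}|\check g(K(j+x))|^{s'}dx\Big)^{1/s'}
\lesssim K^{1/2}\inf_JB .
\]
Put $\vartheta=2/s<1$. For $\Omega\subset\R$, let $n_{K,I}(\Omega)$ be the number of dyadic intervals of length $K$ contained in $I\cap\Omega$. Minkowski's inequality in $\ell^{s/2}$ gives
\[
c_{K,I}(g)^2\lesssim K\,\big\|(\inf_JB^2)_{J\subset I}\big\|_{\ell^{s/2}}
\le K\int_0^\infty n_{K,I}(\{B^2>z\})^\vartheta\,dz .
\]
Since $\int_0^\infty|\{B^2>z\}|\,dz=\|B\|_2^2$, it suffices to prove
\begin{equation}\label{pack}
\sum_KK\sum_{|I|=K^2}n_{K,I}(\Omega)^\vartheta\lesssim|\Omega|
\end{equation}
for sets $\Omega$ of finite measure. The maximal dyadic intervals $Q\subset\Omega$ are disjoint, and $n_{K,I}(\Omega)=\sum_Qn_{K,I}(Q)$. As $n\mapsto n^\vartheta$ is subadditive, we may assume $\Omega=Q$.

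Scales $K>|Q|$ contribute nothing. If $K\le|Q|\le K^2$, only one $I$ contributes, with $n_{K,I}=|Q|/K$. If $K^2<|Q|$, then $|Q|/K^2$ intervals contribute, each with $n_{K,I}=K$. So the left side of \eqref{pack} is at most
\[
|Q|^\vartheta\sum_{K\le|Q|}K^{1-\vartheta}+|Q|\sum_{K\ge8}K^{\vartheta-1}\lesssim|Q| .\qedhere
\]
\end{proof}

\subsection{Estimates for one spherical harmonic}
From now until the end of this section, $2\le q<\infty$ and $2<r<\infty$ satisfy \eqref{range}. Put $\nu=k+\frac{d-2}2$ and $\cJ_k(z)=z^{-(d-2)/2}J_\nu(z)$. Suppose $Tf=g(\tau)Y(\sigma)$, where $Y$ is a spherical harmonic of degree $k$. The Funk--Hecke formula gives $W(t)f(\rho\sigma)=c\,i^kS_kg(t,\rho)Y(\sigma)$, where $c=c(d,\al)>0$ and
\[
S_kg(t,\rho)=\int_0^\infty e^{it\tau}\tau^\zeta\cJ_k(\rho\kappa(\tau))g(\tau)\,d\tau,\qquad \zeta=\frac1q+\frac d{\al r}-\frac12 .
\]
Let $Z=L^q_tL^r(\rho^{d-1}d\rho)$. For general $f$, expand $Tf=\sum g_{k\ell}Y_{k\ell}$ in orthonormal spherical harmonics. Since $q,r\ge2$, Minkowski's inequality gives
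\begin{equation}\label{harm}
\|D_\sigma^{-\ep}Wf\|_X^2\lesssim\sum_{k,\ell}\jb k^{-2\ep}\|S_kg_{k\ell}\|_Z^2 .
\end{equation}

Let $g$ be supported in $[\frac12,2]$, and put $\rho_k=C(1+k)^2$ with $C=C(d,\al)$ large. For $\tau\in[\frac12,2]$ we can write
\[
\tau^\zeta\cJ_k(\rho\kappa(\tau))=\jb\rho^{-\frac{d-1}2}\sum_\pm e^{\pm i\rho\kappa(\tau)}\mathfrak m_\pm(\rho,\tau),
\]
where $\mathfrak m_\pm(\rho,\cdot)$ is supported in $[\frac14,4]$ and bounded in $C^2$. For $\rho\ge\rho_k$ this follows from Lemma \ref{bessel}, with a bound independent of $k$. For $\rho<\rho_k$ it holds with a bound $C_k$, because $\cJ_k$ is smooth. Fourier inversion of $\mathfrak m_\pm$ in $\tau$ gives
\begin{equation}\label{transfer}
|S_kg(t,\rho)|\le C_k\jb\rho^{-\frac{d-1}2}\sum_\pm\int\jb{t'}^{-2}|Eg(t+t',\pm\rho)|\,dt' .
\end{equation}
The constant is independent of $k$ when $\rho\ge\rho_k$.

Define
\[
\frac1{q_0}=\max\Big(\frac1q,\delta\Big),\qquad \mu=\Big(d-\frac12\Big)\delta-\frac1{q_0}.
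\]
Then $2\le q_0\le q$, and $q_0>2$ if $q>2$. Also $\mu=0$ in the critical case and $\mu>0$ in the subcritical case. Fix $2<r_-<r<r_+$ so close to $r$ that
\[
\frac1{q_0}>\frac{\delta(r_\pm)}2,\qquad \Big(d-\frac12\Big)\Big|\frac1{r_\pm}-\frac1r\Big|\le\frac1{2r_+}.
\]
Fix $s>2$ for which \eqref{strip} holds with the exponents $(q_0,\tilde r)$ for each $\tilde r\in\{r_-,r,r_+\}$.

For $R>0$ let $A_R=(R/2,R]$, with the measure $\rho^{d-1}d\rho$. Let $K(R)$ be the least $K\in\{8,16,\dots\}$ with $K^2\ge R$. Put $w(R)=R^{-\mu}$ for $R\ge1$ and $w(R)=R^{1/(2r_+)}$ for $R<1$. We combine \eqref{transfer}, Young's inequality in $t$ (from $L^{q_0}$ to $L^q$), and \eqref{strip}. The result is
\begin{equation}\label{shell}
\|S_kg\|_{L^q_tL^{\tilde r}(A_R)}\le C_kR^{(d-\frac12)(\frac1{\tilde r}-\frac1r)}\,w(R)\,\big\|c_{K(R),I}(g)\big\|_{\ell^{q_0}_I}.
\end{equation}
Indeed, for $R\ge1$ the power of $R$ that arises is $-(d-1)\delta(\tilde r)+1/q_0-\delta(\tilde r)/2$, which is the one stated. For $R<1$ the measure supplies the factor $R^{(d-1)/\tilde r}\le R^{1/r_+}$. The constant in \eqref{shell} is independent of $k$ when $R\ge2\rho_k$.

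For $g\in L^2(0,\infty)$ define
\[
\Lambda(g)=\sup_{t\in\R,\ \Omega}|\Omega|^{-1/2}\Big|\int_\Omega e^{it\tau}g(\tau)\,d\tau\Big| .
\]
In the critical case $\Omega$ ranges over all bounded intervals in $(0,\infty)$. In the subcritical case it ranges only over the intervals $(0,a)$. Note that $\Lambda(g)\le\|g\|_2$ and that $\Lambda$ is invariant under $g\mapsto N^{1/2}g(N\cdot)$.

\begin{prop}\label{refined}
We have $\|S_kg\|_Z\le C_k\|g\|_2$ for $g\in L^2(0,\infty)$. If $q>2$, there is $\theta\in(0,1)$ such that
\begin{equation}\label{ref}
\|S_kg\|_Z\le C_k\,\Lambda(g)^\theta\|g\|_2^{1-\theta}.
\end{equation}
\end{prop}

\begin{proof}
By density we may take $g\in C_c^\infty(0,\infty)$. Choose $0\le\chi\in C_c^\infty(\frac12,2)$ with $\sum_{N\in2^\Z}\chi(\tau/N)=1$ for $\tau>0$. Let $g_N(\tau)=\chi(\tau)N^{1/2}g(N\tau)$. Then $\sum\|g_N\|_2^2\le\|g\|_2^2$ and
\begin{equation}\label{FN}
S_kg=\sum_NF_N,\qquad F_N(t,\rho)=N^{\frac1q+\frac d{\al r}}S_kg_N(Nt,N^{1/\al}\rho).
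\end{equation}
For $R\in2^\Z$ set
\[
B_{N,R}(t)=\max_\pm\ \big(N^{\frac1{2\al}}R^{\frac12-d}\big)^{\frac1{r_\pm}-\frac1r}\|F_N(t)\|_{L^{r_\pm}(A_R)} .
\]
Rescaling \eqref{shell} gives
\begin{equation}\label{BNR}
\|B_{N,R}\|_{L^q_t}\le C_k\,w(N^{1/\al}R)\big\|c_{K,I}(g_N)\big\|_{\ell^{q_0}_I},\qquad K=K(N^{1/\al}R).
\end{equation}

We use the discrete $J$-method description of $L^r$ as a real interpolation space between $L^{r_-}$ and $L^{r_+}$ \cite[Chapters 3 and 5]{bl}, in the following form. If $a,A>0$ and $\|f_N\|_{r_\pm}\le(AN^a)^{\frac1r-\frac1{r_\pm}}b_N$ for all $N\in2^\Z$ and both signs, then $\|\sum f_N\|_r\le C\|b\|_{\ell^r}$. The constant does not depend on the measure space, and hence, by rescaling the measure, not on $A$.

Apply this for fixed $t$ on each $A_R$. With $p=\min(q_0,r)\ge2$, we get
\[
\|S_kg(t)\|_{L^r(\rho^{d-1}d\rho)}\lesssim\Big(\sum_{N,R}B_{N,R}(t)^r\Big)^{1/r}\le\Big(\sum_{N,R}B_{N,R}(t)^p\Big)^{1/p}.
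\]
For fixed $N$ and $K$, the sum of $w(N^{1/\al}R)^p$ over the $R$ with $K(N^{1/\al}R)=K$ is $O(K^{-2\mu p})$. Since $p\le q_0\le q$, Minkowski's inequality, \eqref{BNR} and Lemma \ref{carleson} give
\begin{equation}\label{key}
\begin{aligned}
\|S_kg\|_Z^p&\le C_k\sum_{N,K,I}\big(K^{-2\mu}c_{K,I}(g_N)\big)^p\\
&\le C_k\|g\|_2^2\,\sup_{N,K,I}\big(K^{-2\mu}c_{K,I}(g_N)\big)^{p-2}.
\end{aligned}
\end{equation}
As $c_{K,I}(g_N)\le\|g\|_2$, the first assertion follows.

Now let $q>2$, so that $p>2$. We have
\[
c_{K,I}(g_N)\le\sup_{j,m}|\langle g_N,\psi_{jm}\rangle|^{1-2/s}\,\|g\|_2^{2/s}.
\]
The function $\chi(\tau)\varphi(K\tau-m)$ has total variation $O(1)$ and is supported in a subinterval of $(0,2)$ of length at most $2/K$. In the critical case, integration by parts from the left end of its support gives $|\langle g_N,\psi_{jm}\rangle|\lesssim\Lambda(g)$. In the subcritical case, integration by parts from $0$ gives $|\langle g_N,\psi_{jm}\rangle|\lesssim K^{1/2}\Lambda(g)$. Since also $|\langle g_N,\psi_{jm}\rangle|\le\|g\|_2$, we then have
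\[
|\langle g_N,\psi_{jm}\rangle|\lesssim K^{2\mu}\Lambda(g)^{\theta_1}\|g\|_2^{1-\theta_1},\qquad\theta_1=\min(1,4\mu)>0 .
\]
In both cases \eqref{ref} follows from \eqref{key}.
\end{proof}

\subsection{Large angular frequencies}
Guo \cite[Theorem 1.1]{guo} proved the following for $d\ge2$ and $\al>1$. If $\widehat f$ is supported in a fixed annulus, then
\begin{equation}\label{guo}
\|U(\cdot)f\|_{L^{q_1}_tL^{r_1}_\rho L^2_\sigma}\lesssim\|f\|_2
\quad\text{for}\quad 2\le q_1,r_1\le\infty,\quad\frac1{q_1}<\Big(d-\frac12\Big)\delta(r_1).
\end{equation}
We write $\|S_k\|$ for the operator norm from $L^2(0,\infty)$ to $Z$.

\begin{lem}\label{largek}
Let $\al>1$. Then $\|S_k\|\le C_\ep\jb k^\ep$ for every $\ep>0$. If $q>2$ and $(q,r)$ is subcritical, then $\|S_k\|\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
As in \cite{glnw}, the $L^r_\rho L^2_\sigma$ norm of $F$ is a constant multiple of the norm of $F(Ox)$ in $L^r_x(\R^d;L^2_O(SO(d)))$. Radial multipliers commute with rotations. So the Littlewood--Paley inequality for Hilbert space valued functions and Minkowski's inequality give, in the notation of \eqref{FN},
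\[
\|S_kg\|_Z^2\lesssim\sum_N\|F_N\|_Z^2=\sum_N\|S_kg_N\|_Z^2,
\]
uniformly in $k$. We may therefore assume that $g$ is supported in $[\frac12,2]$. By \eqref{guo}, $\|S_kg\|_{L^{q_1}_tL^{r_1}_\rho}\lesssim\|g\|_2$ uniformly in $k$, for the exponents listed there.

On $\rho\le2\rho_k$ we use this with $q_1=q$ and $r_1>r$ close to $r$. H\"older's inequality costs a factor $O(\rho_k^{d(1/r-1/r_1)})=O(\jb k^\ep)$. On the shells $A_R$ with $R\in2^\Z$, $R\ge2\rho_k$, we use \eqref{shell} with $\tilde r=r$, whose constant is independent of $k$. Since $q,r,q_0\ge2$, the square of their total contribution is $O(\sum_{K,I}c_{K,I}(g)^2)$. By Lemma \ref{carleson} this is $O(\|g\|_2^2)$.

If $q>2$ and $(q,r)$ is subcritical, then $(q_1,r_1)=(1-\vartheta)(q,r)$ is allowed in \eqref{guo} for small $\vartheta>0$. Lemma \ref{bessel} gives $\|S_kg\|_{L^\infty}\lesssim\jb k^{-1/3}\|g\|_2$. By H\"older's inequality, $\|S_kg\|_Z\lesssim\jb k^{-\vartheta/3}\|g\|_2$.
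\end{proof}

\begin{proof}[Proof of Theorem \ref{end}]
The radial estimate is the first assertion of Proposition \ref{refined} with $k=0$. The other estimate follows from \eqref{harm} and Lemma \ref{largek}.
\end{proof}

\section{Linear profile decomposition}

In this section we work under the hypotheses of Theorem \ref{main}.

\subsection{Preliminaries}
For $h>0$ and $t,\lambda\in\R$ define a unitary operator on $\cH$ by
\[
G(h,t,\lambda)\phi(\tau,\sigma)=h^{\al/2}e^{it\tau}\phi(h^\al\tau-\lambda,\sigma).
\]
For $\lambda\ge0$, the definition of $T$ gives
\begin{equation}\label{inter}
T^*G(h,t,\lambda)\phi=U(t)\big[h^{-d/2}\phi_{[\lambda]}(\cdot/h)\big].
\end{equation}
Up to a scalar of modulus one,
\begin{equation}\label{law}
G(h,t,\lambda)^{-1}G(h',t',\lambda')=G\Big(\frac{h'}h,\ \frac{t'-t}{h^\al},\ \lambda'-\Big(\frac{h'}h\Big)^\al\lambda\Big).
\end{equation}
If $h_n+h_n^{-1}+|t_n|+|\lambda_n|\to\infty$, then $G(h_n,t_n,\lambda_n)\to0$ weakly. To see this, test on smooth compactly supported functions and pass to subsequences. If $h_n+h_n^{-1}\to\infty$, the pairing is $O(\min(h_n,h_n^{-1})^{\al/2})$. Otherwise, either the supports separate or the Riemann--Lebesgue lemma applies.

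Call two sequences $G_n,G_n'$ \emph{orthogonal} if their parameters satisfy (3) of Theorem \ref{main}. By \eqref{law}, $G_n^{-1}G_n'\to0$ weakly in that case. If they are not orthogonal, then $G_n^{-1}G'_n$ and its inverse converge strongly to unitary operators along a subsequence.

We call $G(h,t,\lambda)$ \emph{admissible} if $\lambda\ge0$ in the critical case, and if $\lambda=0$ in the subcritical case. For a bounded sequence $v=(v_n)$ in $\cH$, let $\eta(v)$ be the supremum of $\|\phi\|_\cH$ over all weak limits $\phi$ of subsequences of $G_n^{-1}v_n$ with $G_n$ admissible.

\begin{prop}\label{vanish}
Let $v^l=(v_n^l)_n$ satisfy $\limsup_n\|v_n^l\|_\cH\le1$ and $\eta(v^l)\to0$ as $l\to\infty$. Then, for $\ep$ as in Theorem \ref{main},
\[
\lim_{l\to\infty}\limsup_{n\to\infty}\|D_\sigma^{-\ep}WT^*v_n^l\|_X=0 .
\]
\end{prop}

\begin{proof}
Write $1_{\tau>0}v_n^l=\sum g^l_{n,k\ell}Y_{k\ell}$. Each interval $\Omega$ in the definition of $\Lambda$ has the form $h^{-\al}(\lambda,\lambda+1)$ with $G(h,-t,\lambda)$ admissible, and
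\[
|\Omega|^{-1/2}\int_\Omega e^{it\tau}g^l_{n,k\ell}\,d\tau=\big\langle G(h,-t,\lambda)^{-1}v_n^l,\ 1_{(0,1)}Y_{k\ell}\big\rangle .
\]
Hence $\limsup_n\Lambda(g^l_{n,k\ell})\le\eta(v^l)$. There are finitely many harmonics of degree at most $k_0$, so \eqref{harm} and \eqref{ref} give
\[
\limsup_{n\to\infty}\|D_\sigma^{-\ep}WT^*v_n^l\|_X^2\le C_{k_0}\eta(v^l)^{2\theta}+C\sup_{k>k_0}\jb k^{-2\ep}\|S_k\|^2 .
\]
Let $l\to\infty$, and then let $k_0\to\infty$ using Lemma \ref{largek}. If the $v_n^l$ do not depend on $\sigma$, only $k=0$ occurs. Then Lemma \ref{largek} is not needed, and $0<\al<1$ is allowed.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $v_n^0=Tu_n$. Suppose that we have found nonzero $\phi^1,\dots,\phi^l$ and pairwise orthogonal admissible sequences $G_n^1,\dots,G_n^l$ such that
\begin{equation}\label{ind}
v_n^l=Tu_n-\sum_{j\le l}G_n^j\phi^j,\qquad (G_n^j)^{-1}v_n^l\rightharpoonup0\quad(j\le l).
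\end{equation}
If $\eta(v^l)=0$, we stop and take all later profiles to be zero. Otherwise we pass to a subsequence and choose admissible $G_n^{l+1}$ with
\[
(G_n^{l+1})^{-1}v_n^l\rightharpoonup\phi^{l+1},\qquad\|\phi^{l+1}\|_\cH\ge\tfrac12\eta(v^l).
\]
We may assume that $\lambda_n^{l+1}$ either tends to infinity or converges. In the second case we use $G(h,t,\lambda)=G(h,t,0)G(1,0,\lambda)$ to replace $\lambda_n^{l+1}$ by $0$ and $\phi^{l+1}$ by a translate.

The sequence $G_n^{l+1}$ is orthogonal to each $G_n^j$, $j\le l$. If not, $(G_n^{l+1})^{-1}G_n^j$ and its adjoint would converge strongly along a subsequence, and \eqref{ind} would force $\phi^{l+1}=0$. It follows that \eqref{ind} holds with $l+1$ in place of $l$. Weak convergence also gives
\[
\|v_n^l\|_\cH^2=\|\phi^{l+1}\|_\cH^2+\|v_n^{l+1}\|_\cH^2+o(1).
\]
Passing to a subsequence does not increase $\eta$. So along a diagonal subsequence we have, for every $l$,
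\begin{equation}\label{pyth}
\|u_n\|_2^2=\sum_{j\le l}\|\phi^j\|_\cH^2+\|v_n^l\|_\cH^2+o(1),\qquad\eta(v^l)\le2\|\phi^{l+1}\|_\cH .
\end{equation}
In particular $\sum\|\phi^j\|_\cH^2\le1$ and $\eta(v^l)\to0$.

Set $\omega_n^l=T^*v_n^l$. By \eqref{inter} this is the required decomposition. Property (3) holds by construction, and (2) follows from Proposition \ref{vanish}.

By \eqref{ind} and orthogonality, each nonzero $\phi^j$ is the weak limit of $(G_n^j)^{-1}Tu_n$. Hence it vanishes for $\tau<0$ when $\lambda_n^j=0$, which proves (1). For the same reason it is independent of $\sigma$ when the $u_n$ are radial. Finally, (1) gives
\begin{equation}\label{neg}
\|1_{\tau<0}\,G_n^j\phi^j\|_\cH=\|1_{\tau<-\lambda_n^j}\,\phi^j\|_\cH\to0 .
\end{equation}
Therefore $\|\omega_n^l\|_2=\|v_n^l\|_\cH+o(1)$, and (4) follows from \eqref{pyth}. \qed

\section{Sharpness}

In this section we prove Proposition \ref{sharp}. Suppose that $G_n^{-1}Tu_n\rightharpoonup0$ for all sequences $G_n$ that are permitted in the decomposition. For any decomposition satisfying (1) and (3), expanding the square and using \eqref{inter} and \eqref{neg} gives
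\[
\|\omega_n^l\|_2^2=\|u_n\|_2^2+\sum_{j\le l}\|\phi^j\|_\cH^2+o(1).
\]
Then (4) forces every $\phi^j$ to vanish, so $\omega_n^l=u_n$. It is thus enough to find such sequences with $\liminf\|Wu_n\|_X>0$. In (a)--(c) they will be radial, so $D_\sigma$ plays no role.

We use the radial Knapp example. Let
\[
g^K(\tau)=K^{1/2}\varphi(K(\tau-1))=G(K^{1/\al},0,K)\varphi,\qquad\|g^K\|_2=1 .
\]
Fix a small $a>0$ and consider the region
\[
aK^2\le\rho\le2aK^2,\qquad|t+\rho\kappa'(1)|\le aK .
\]
There the phase $t\tau+\rho\kappa(\tau)$ varies by $O(a)$ on the support of $g^K$, so $|Eg^K(t,\rho)|\gtrsim K^{-1/2}$. On the other hand, \eqref{packet} gives $|Eg^K(t,-\rho)|\lesssim K^{-3/2}$. For fixed $k$, Lemma \ref{bessel} shows that in this region
\[
\rho^{\frac{d-1}2}S_kg^K(t,\rho)=\sum_\pm H_k^\pm(\infty)Eg^K(t,\pm\rho)+o(K^{-1/2})\qquad(K\to\infty).
\]
For a set of times of measure $\sim K^2$, the $\rho$-section of the region has length $\sim K$. Hence, with $c>0$ independent of $k$,
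\begin{equation}\label{knapp}
\|S_kg^K\|_Z\ge c\,K^{\frac2q-(2d-1)\delta}\qquad\text{for }K\ge K_0(k).
\end{equation}
Below, $Y_k$ is a normalized spherical harmonic of degree $k$, and $K_n\to\infty$.

\subsection*{Case (a)}
The exponent in \eqref{knapp} is positive. Take $u_n=\ep_nT^*(g^{K_n}Y_0)$ with $\ep_n\to0$ slowly. Then $u_n\to0$ in $L^2$, while $\|Wu_n\|_X\to\infty$.

\subsection*{Case (b)}
By (a) we may assume \eqref{range}. Take $f=T^*(gY_0)$ with $g\in C_c^\infty(0,\infty)$ and $\|g\|_2=\frac12$, and put
\[
u_n=n^{-1/2}\sum_{m=1}^nU(ma_n)f .
\]
By Theorem \ref{end}, $Wf\in L^2_tL^r_x$, so it can be approximated by functions compactly supported in time. If $a_n\ge n^2$ is large enough, it follows that $\|Wu_n\|_X\ge\frac12\|Wf\|_X>0$. We may also arrange that $\|u_n\|_2\le1$.

For every interval $\Omega$ we have $|\int_\Omega e^{it\tau}g|\lesssim\min(|\Omega|,|t|^{-1})$. Hence $|\Omega|^{-1/2}|\int_\Omega e^{it\tau}g|\lesssim\jb t^{-1/2}$. Uniformly in $t$ and $\Omega$, this gives
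\[
|\Omega|^{-1/2}\big|\langle Tu_n,e^{-it\tau}1_\Omega Y_0\rangle\big|\lesssim n^{-1/2}\sum_{m=1}^n\jb{t+ma_n}^{-1/2}\lesssim n^{-1/2}.
\]
Step functions are dense in $L^2(\R)$, so $G_n^{-1}Tu_n\rightharpoonup0$ for all $G_n$.

\subsection*{Case (c)}
Take $u_n=T^*(g^{K_n}Y_0)$. By \eqref{knapp}, $\|Wu_n\|_X\gtrsim1$. By \eqref{law}, the sequence $G(K_n^{1/\al},0,K_n)$ is orthogonal to every sequence $G(h_n,t_n,0)$. Hence $G(h_n,t_n,0)^{-1}Tu_n\rightharpoonup0$.

\subsection*{Case (d)}
Take $u_n=T^*(g^{K_n}Y_n)$ with $K_n\ge K_0(n)$. Again $\|Wu_n\|_X\gtrsim1$. The operators $G_n$ do not act on $\sigma$, and $Y_n\rightharpoonup0$. Hence $G_n^{-1}Tu_n\rightharpoonup0$ for all $G_n$. \qed

\appendix
\section{}

We record the bounds for $\cJ_k(z)=z^{-(d-2)/2}J_\nu(z)$, $\nu=k+\frac{d-2}2$, that were used above.

\begin{lem}\label{bessel}
We have $\sup_{z>0}|\cJ_k(z)|\lesssim\jb k^{-1/3}$. Moreover,
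\[
\cJ_k(z)=z^{-\frac{d-1}2}\sum_\pm e^{\pm iz}H_k^\pm(z),
\]
where $|\partial_z^nH_k^\pm(z)|\le C_nz^{-n}$ for $z\ge2(1+\nu)^2$, uniformly in $k$. The limits $H_k^\pm(\infty)$ exist and have modulus $(2\pi)^{-1/2}$.
\end{lem}

\begin{proof}
For $z\ge1$ the first bound follows from $|J_\nu|\le1$ and Landau's inequality $|J_\nu(z)|\le C\nu^{-1/3}$ \cite{lan}. For $z\le1$ it follows from $|J_\nu(z)|\le(z/2)^\nu/\Gamma(\nu+1)$.

Hankel's integral representation \cite[Chapters VI and VII]{wat} gives the stated expansion with
\[
H_k^\pm(z)=\frac{e^{\mp i(\nu\pi/2+\pi/4)}}{\sqrt{2\pi}\,\Gamma(\nu+\frac12)}\int_0^\infty e^{-u}u^{\nu-\frac12}\Big(1\pm\frac{iu}{2z}\Big)^{\nu-\frac12}du .
\]
These functions are holomorphic in the right half plane. If $z>0$ and $z'\in\mathbb C$ satisfies $|z'-z|\le z/2$, then $\frac12\le|1\pm iu/(2z')|\le e^{u/z}$. For $z\ge2(1+\nu)^2$ it follows that
\[
|H_k^\pm(z')|\lesssim\frac1{\Gamma(\nu+\frac12)}\int_0^\infty e^{-u(1-\nu/z)}u^{\nu-\frac12}du=\Big(1-\frac\nu z\Big)^{-\nu-\frac12}\lesssim1 .
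\]
Cauchy's estimates give the bounds on the derivatives. The limits are computed by dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bage} H. Bahouri and P. G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. 121 (1999).

\bibitem{beva} P. B\'egout and A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{bl} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{ck} R. Carles and S. Keraani, \emph{On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{chkl1} Y. Cho, G. Hwang, S. Kwon and S. Lee, \emph{Profile decompositions and blowup phenomena of mass critical fractional Schr\"odinger equations}, arXiv:1208.2303.

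\bibitem{chkl2} Y. Cho, G. Hwang, S. Kwon and S. Lee, \emph{Profile decompositions of fractional Schr\"odinger equations with angularly regular data}, arXiv:1401.5554.

\bibitem{cholee} Y. Cho and S. Lee, \emph{Strichartz estimates in spherical coordinates}, Indiana Univ. Math. J. 62 (2013).

\bibitem{co} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977).

\bibitem{diyan} B. Di and D. Yan, \emph{Extremals for $\al$-Strichartz inequalities}, arXiv:2204.01031.

\bibitem{fe} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. 15 (1973).

\bibitem{guo} Z. Guo, \emph{Sharp spherically averaged Strichartz estimates for the Schr\"odinger equation}, Nonlinearity 29 (2016); arXiv:1406.2525.

\bibitem{glnw} Z. Guo, S. Lee, K. Nakanishi and C. Wang, \emph{Generalized Strichartz estimates and scattering for 3D Zakharov system}, Comm. Math. Phys. 331 (2014).

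\bibitem{glny} Z. Guo, J. Li, K. Nakanishi and L. Yan, \emph{On the boundary Strichartz estimates for wave and Schr\"odinger equations}, arXiv:1805.01180.

\bibitem{guwa} Z. Guo and Y. Wang, \emph{Improved Strichartz estimates for a class of dispersive equations in the radial case and their applications to nonlinear Schr\"odinger and wave equations}, J. Anal. Math. 124 (2014); arXiv:1007.4299.

\bibitem{in} K. Inami, \emph{Local smoothing estimates for Schr\"odinger equations in modulation spaces}, arXiv:2412.18363.

\bibitem{jxz} H. Ji, L. Xu and A. Zhang, \emph{Almost-orthogonal Strichartz estimates and radial improvements}, arXiv:2609.30726.

\bibitem{ke} Y. Ke, \emph{Remark on the Strichartz estimates in the radial case}, J. Math. Anal. Appl. 387 (2012).

\bibitem{kt} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{lan} L. J. Landau, \emph{Bessel functions: monotonicity and bounds}, J. London Math. Soc. 61 (2000).

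\bibitem{la} N. Laskin, \emph{Fractional quantum mechanics and L\'evy path integrals}, Phys. Lett. A 268 (2000).

\bibitem{meve} F. Merle and L. Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D}, Internat. Math. Res. Notices (1998).

\bibitem{mvv} A. Moyua, A. Vargas and L. Vega, \emph{Restriction theorems and maximal operators related to oscillatory integrals in $\R^3$}, Duke Math. J. 96 (1999).

\bibitem{sch} R. Schippa, \emph{On smoothing estimates in modulation spaces and the nonlinear Schr\"odinger equation with slowly decaying initial data}, arXiv:2105.02155.

\bibitem{sh1} S. Shao, \emph{Sharp linear and bilinear restriction estimates for paraboloids in the cylindrically symmetric case}, Rev. Mat. Iberoam. 25 (2009).

\bibitem{sh2} S. Shao, \emph{The linear profile decomposition for the Airy equation and the existence of maximizers for the Airy Strichartz inequality}, Anal. PDE 2 (2009).

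\bibitem{wat} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
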